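\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\Str}{\mathsf{Str}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\isIso}{\mathsf{isIso}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\Bd}{\mathsf{Bd}}
\newcommand{\Cyl}{\mathsf{Cyl}}
\newcommand{\yo}{\mathsf y}
\newcommand{\steq}{\stackrel{\mathrm s}{=}}

\title{A Structure Identity Principle in Infinite Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

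\begin{document}
\maketitle

\begin{abstract}
The Higher Structure Identity Principle of Ahrens, North, Shulman and Tsementzis identifies equivalent univalent structures over a signature of finite height. We extend it to signatures of infinite height. The literal extension is false: for FOLDS-signatures in which all morphisms are epimorphisms, it holds exactly when there is no infinite chain of dependencies. We define a coinductive type of indiscernibilities and prove the principle, over every signature, for structures that are univalent with respect to it. The new condition agrees with the old one in finite height. For Segal spaces it is Rezk completeness, and it holds for all $(\infty,n)$-categories. For forests of sets it is Aczel's strong extensionality, and there it is also necessary for the principle.
\end{abstract}

\section{Introduction}

\subsection{The Higher Structure Identity Principle}

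A Structure Identity Principle (SIP) says that the identifications between structures of some kind are the equivalences appropriate to that kind. In univalent foundations it follows that every construction respects those equivalences. Such principles were first proved for set-level structures \cite{CD,HoTT} and for univalent categories \cite{AKS}.

Ahrens, North, Shulman and Tsementzis \cite{HSIP} proved one for a general class of signatures modelled on Makkai's FOLDS \cite{Makkai}. They attach to two elements $a,b$ of a structure a type $a\asymp b$ of \emph{indiscernibilities}, and call the structure \emph{univalent} if every map $(a=b)\to(a\asymp b)$ is an equivalence. Their main results \cite[Section~7]{HSIP} are the equivalences
\begin{equation}\label{eq:sip}
 (M=N)\;\simeq\;(M\twoheadrightarrow N),\qquad\qquad (M=N)\;\simeq\;(M\simeq N).
\end{equation}
Here $M\twoheadrightarrow N$ is the type of morphisms that are split surjective at every sort, and $M\simeq N$ is the type of those that are so up to indiscernibility. The first equivalence holds when $M$ is univalent, and the second when both $M$ and $N$ are.

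\subsection{SIPs in Infinite Height}

The signatures of \cite{HSIP} have finite height, and the proof descends from the top rank. The monograph \cite{UP} keeps this restriction and names it as the first limitation of the theory \cite[Section~1.5]{UP}: it admits $n$-categories but excludes $\infty$-categories. We remove the restriction.

The statement cannot be carried over unchanged (Example~\ref{ex:fib}). We introduce a type $a\approx b$ of \emph{coinductive indiscernibilities}, and call a structure \emph{strongly univalent} if every map $(a=b)\to(a\approx b)$ is an equivalence. Our results are as follows.
\begin{itemize}
\item Over any signature, of finite or infinite height, \eqref{eq:sip} holds with $M$ strongly univalent in place of univalent (Theorem~\ref{thm:main}). The proof is constructive, and places no finiteness condition on dependencies. In finite height the two conditions coincide (Corollary~\ref{cor:finite}), so we recover the theorems of \cite{HSIP}.
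\item Over a FOLDS-signature, univalence suffices if there is no infinite chain of dependencies, and does not suffice if there is an infinite chain of epimorphisms (Theorem~\ref{thm:dichotomy}). In particular it does not suffice for globular or semisimplicial types.
\item For set-valued structures over any FOLDS-signature, we give a local condition that is necessary and sufficient for the first equivalence in \eqref{eq:sip} (Theorem~\ref{thm:exact}). For forests this condition is strong univalence (Corollary~\ref{cor:forests}).
\item A Segal space is strongly univalent if and only if it is complete, and every complete $n$-fold Segal space is strongly univalent (Theorem~\ref{thm:segal}).
\end{itemize}
The first result is proved in two-level type theory, and the others in its simplicial model.

\subsection{Related Work}

The joker construction underlying indiscernibility comes from \cite{HSIP}. That infinite dimensions force a choice between inductive and coinductive equivalence is anticipated in \cite[Section~1.5]{UP}. For forests, this choice turns out to be the one between the anti-foundation axioms of Scott and Aczel \cite{Aczel}, studied in homotopy type theory by Gylterud, Stenholm and Veltri \cite{GSV}. Our definition of $\approx$ borrows two further ideas: coinductive invertibility of higher cells \cite{Cheng,Rice}, and the description of identities as idempotent equivalences used by Kraus \cite{Kraus}.

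Completeness without degeneracies is studied in \cite{Harpaz,CK}, and Stenzel \cite{Stenzel} compares completeness with a notion of univalence for Segal objects. Those notions are defined through invertible edges. Theorem~\ref{thm:segal} concerns the conditions that the signature alone imposes, in every dimension.

\section{A First Look at Forests}\label{sec:forests}

A \textbf{forest} consists of a type of roots, a type of children for each root, a type of children for each of those, and so on. Two elements of one of these types are \emph{siblings}. Write $T_a$ for the forest strictly above a node $a$. An indiscernibility between siblings $a$ and $b$ is an isomorphism $T_a\cong T_b$, as we check in Example~\ref{ex:forest}.

\begin{example}\label{ex:fib}
Let $M$ be the forest with one root, of colour $x$, generated by two rules. A node of colour $x$ has two children, coloured $x$ and $y$. A node of colour $y$ has one child, coloured $x$. The colours are not part of the structure, but isomorphisms preserve them, since they record the number of children. So there is no isomorphism $T_a\cong T_b$ for distinct siblings, and every automorphism of $T_a$ is the identity. Thus $M$ is univalent.

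The forest $N$ with one node of each rank is also univalent. The unique morphism $M\to N$ is split surjective at every sort, by choosing the node of colour $x$. But $M$ and $N$ are not isomorphic, so both equivalences in \eqref{eq:sip} fail.
\end{example}

This forest unfolds the equations $x=\{x,y\}$, $y=\{x\}$, which have a solution with $x\neq y$ under Scott's axiom but not under Aczel's. The nodes $x$ and $y$ differ only in the number of their children, and that number would be the same if $x$ and $y$ were identified one rank higher. So we should ask for a map $T_a\to T_b$ that is invertible \emph{up to indiscernibility in higher ranks}. In finite height this is a recursive definition. In infinite height we read it coinductively.

\section{Background: Two-Level Type Theory}\label{sec:2ltt}

We use two-level type theory \cite{2LTT} with the conventions of \cite[Section~3]{HSIP}. Thus $\U$ is a univalent universe of fibrant types, $=$ is identification, and $\steq$ is strict equality. The laws of s-categories and s-functors hold strictly, and we suppress transport along strict equalities.

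To handle infinitely many ranks we assume two axioms. They are forms of (A1) and (A2) of \cite[Section~2.4]{2LTT}, and both hold in simplicial sets.
\begin{itemize}
\item The comparison map from the outer to the inner natural numbers is an isomorphism.
\item For a tower of fibrant types $A_{k+1}\equiv\sum_{x:A_k}B_k(x)$ in a universe, the strict limit is a fibrant type in that universe, and its comparison map to the homotopy limit is an equivalence.
\end{itemize}

We also use indexed M-types, constructed by Ahrens, Capriotti and Spadotti \cite{ACS}. Their result applies to any operation on families $R:I\to\U$ of the polynomial form
\[\textstyle \Phi(R)(i)\equiv\sum_{a:A(i)}\prod_{b:B(i,a)}R(n(i,a,b)).\]
It provides a \emph{final coalgebra}. This is a family $Z$ with a fibrewise equivalence $\out:Z\to\Phi(Z)$ such that, for every $\gamma:R\to\Phi(R)$, the type of maps $m:R\to Z$ with an identification $\out\circ m=\Phi(m)\circ\gamma$ is contractible.

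\section{Signatures, Structures, and Morphisms}\label{sec:sig}

We present signatures by adding one rank at a time on top, as in the gluing description of inverse diagrams \cite{Shulman}.

\begin{definition}[\textbf{Signature}]\label{def:sig}
A signature is a sequence of s-functors $S_k:\Str_k\to\U$, for $k\ge0$, whose domains are determined as follows. The s-category $\Str_0$ is trivial. An object of $\Str_{k+1}$ is a pair $(P,A)$ with $P:\Str_k$ and $A:S_k(P)\to\U$. A morphism $(P,A)\to(Q,B)$ is a pair
\[\textstyle f:P\to Q,\qquad \varphi:\prod_{K:S_k(P)}A(K)\to B(S_k(f)(K)),\]
and morphisms compose componentwise. The s-category $\Str$ of \textbf{structures} is the strict limit of the $\Str_k$. The signature has \textbf{finite height} if $S_k$ is constantly empty for all large $k$.
\end{definition}

By our axioms, the type of structures and the types $\hom(M,N)$ are fibrant. Write $M_{<k}$ for the image of $M$ in $\Str_k$, and $M_{\le k}$ for $M_{<k+1}$. A \textbf{sort} of $M$ of rank $k$ is an element $K:S_k(M_{<k})$, and $M(K)$ is the type that $M$ assigns to it. A morphism $f:M\to N$ sends $K$ to a sort $fK$ of $N$ and has a \textbf{component} $f_K:M(K)\to N(fK)$.

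\begin{remark}\label{rem:compare}
Every abstract signature of \cite{HSIP} gives a signature of finite height with the same structures and morphisms. In the notation of that paper, the pairs $(\cL,M)$ of a signature and a structure form an s-category whose morphisms are pairs $(\alpha,\,f:M\to\alpha^*N)$. By strict naturality of $\alpha'$, the assignments
\[D(\cL,M)\equiv(\cL'_{M_\bot},M'),\qquad D(\alpha,f)\equiv(\alpha'_{N_\bot}\circ\cL'_{f_\bot},\,f')\]
define an s-functor that lowers the height. Take $S_k(M)$ to be the type of bottom sorts of $D^k(\cL,M)$, which depends only on the ranks below $k$. The definitions of structure and morphism in \cite{HSIP} then unfold to those above.
\end{remark}

For $P:\Str_k$, let $\Str(P)$ be the s-category of structures extending $P$ and of morphisms extending $1_P$. It is the s-category of structures for a \emph{derived signature}, obtained by restricting $S_k,S_{k+1},\dots$. So results about $\Str$ apply to $\Str(P)$ as well.

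\begin{definition}[\textbf{Pullback}]
Let $u:P\to Q$ in $\Str_k$ and $N:\Str(Q)$. We define $u^*N:\Str(P)$ and a morphism $\bar u:u^*N\to N$ extending $u$ by recursion on the rank. For a sort $J$ of rank at least $k$, put $(u^*N)(J):\equiv N(\bar uJ)$ and let $\bar u_J$ be the identity.
\end{definition}

Every morphism $M\to N$ extending $u$ factors uniquely through $\bar u$ by a morphism of $\Str(P)$, with the same components in ranks $\ge k$. Hence $u^*$ is an s-functor $\Str(Q)\to\Str(P)$, and the component of $u^*h$ at $J$ is $h_{\bar uJ}$. Induction on the rank gives $1^*\steq1$ and $(uv)^*\steq v^*u^*$.

Let $\isIso(f)$ be the proposition that all components of $f$ are equivalences, and let $M\cong N$ be the type of such \textbf{isomorphisms}.

\begin{lemma}\label{lem:levelwise}
The canonical map $(M=N)\to(M\cong N)$ is an equivalence.
\end{lemma}
\begin{proof}
We show that $\sum_N(M\cong N)$ is contractible. It is the limit of the tower $E_k:\equiv\sum_{Q:\Str_k}(M_{<k}\cong Q)$, so it suffices that each $E_k$ be contractible. This is clear for $E_0$. The fibre of $E_{k+1}\to E_k$ over $(M_{<k},1)$ is $\sum_{B}\prod_K(M(K)\simeq B(K))$, which is contractible by the univalence axiom. So $E_{k+1}$ is contractible if $E_k$ is.
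\end{proof}

In particular, isomorphisms have inverses, and composing with an isomorphism is an equivalence of hom-types.

\section{Indiscernibility and Univalence}\label{sec:indisc}

Fix a structure $M$ and a sort $K$ of rank $k$, and put $P:\equiv M_{\le k}$. Let $P+[K]$ be obtained from $P$ by replacing $M(J)$ with $M(J)+(J=K)$ for every sort $J$ of rank $k$. The new element at $K$ is the \emph{joker}. There is an inclusion $\iota:P\to P+[K]$. Each $a:M(K)$ gives a morphism $u_a:P+[K]\to P$ sending the joker to $a$, with $u_a\iota\steq1$. Put
\[\partial_aM:\equiv u_a^*M\;:\;\Str(P+[K]),\qquad p_a:\equiv\bar u_a:\partial_aM\to M.\]
By a morphism $g:\partial_aM\to\partial_bM$ we always mean one in $\Str(P+[K])$. Since $\iota^*\partial_aM\steq M$, it restricts to an endomorphism $\iota^*g$ of $M$ in $\Str(P)$. Its components in ranks above $k$ are maps between types of $M$ itself:
\[g_J:M(p_aJ)\to M(p_b\,gJ).\]

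\begin{definition}[\textbf{Indiscernibility} \cite{HSIP}]
For $a,b:M(K)$, put
\[\textstyle (a\asymp b):\equiv\sum_{g:\partial_aM\to\partial_bM}\isIso(g)\times(\iota^*g=1).\]
The structure $M$ is \textbf{univalent} if the canonical map $(a=b)\to(a\asymp b)$ is an equivalence for all $K,a,b$. Equivalently, each type $\sum_b(a\asymp b)$ is contractible.
\end{definition}

By Lemma~\ref{lem:levelwise}, this agrees with \cite{HSIP}, where $g$ is an identification.

\begin{example}\label{ex:forest}
Forests are the structures for $S_0:\equiv\mathbf1$ and $S_{k+1}(P,A):\equiv\sum_{K:S_k(P)}A(K)$. The forest $\partial_aM$ is $M$ with a new sibling of $a$ that carries a copy of $T_a$. A morphism $g:\partial_aM\to\partial_bM$ consists of $\iota^*g$ and a morphism $T_a\to T_b$. Hence $(a\asymp b)\simeq(T_a\cong T_b)$.
\end{example}

A \textbf{relation} $R$ on $M$ is a family of types $R(a,b):\U$ indexed by all sorts $K$, of all ranks, and all $a,b:M(K)$. The identity types form a relation $\Id$. For a function $\varphi:M(J)\to M(J')$, put
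\[\textstyle \Inv_R(\varphi):\equiv\Big(\sum_{s}\prod_yR(\varphi s y,\,y)\Big)\times\Big(\sum_{r}\prod_xR(r\varphi x,\,x)\Big),\]
where $s,r:M(J')\to M(J)$. Thus $\Inv_{\Id}(\varphi)$ is bi-invertibility, which is a proposition equivalent to $\varphi$ being an equivalence \cite[Section~4.3]{HoTT}.

We weaken invertibility of $g$ to invertibility up to $R$. We must also weaken $\iota^*g=1$, because the morphisms produced in Lemma~\ref{lem:kernel} restrict only to idempotents.

\begin{definition}[\textbf{Coinductive indiscernibility}]
For a relation $R$ and $a,b:M(K)$, put
\[\textstyle \Phi(R)(a,b):\equiv\sum_{g:\partial_aM\to\partial_bM}\;(\iota^*g\circ\iota^*g=\iota^*g)\times\prod_J\Inv_R(g_J),\]
where $J$ ranges over the sorts of $\partial_aM$ of rank greater than that of $K$. Let $(\approx,\out)$ be the final $\Phi$-coalgebra.
\end{definition}

The final coalgebra exists because $\Phi$ is polynomial, after distributing $\prod$ over $\sum$. A shape consists of $g$, its idempotence witness, and the functions $s,r$ for each $J$. A position consists of a sort $J$ and an element of the domain or codomain of $g_J$.

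\begin{lemma}\label{lem:phiid}
$\Phi(\Id)(a,b)\simeq(a\asymp b)$.
\end{lemma}
\begin{proof}
The factor $\prod_J\Inv_\Id(g_J)$ is equivalent to $\isIso(g)$. If it holds, then $e:\equiv\iota^*g$ is an isomorphism, since its components are among those of $g$. Composing with $e$ then gives an equivalence $(e=1)\simeq(e\circ e=e)$.
\end{proof}

The identity indiscernibilities therefore give a coalgebra $\rho:\Id\to\Phi(\Id)$, and $M$ is univalent exactly when $\rho$ is an equivalence. Let $\kappa:\Id\to{\approx}$ be the induced morphism of coalgebras.

\begin{definition}[\textbf{Strong univalence}]
The structure $M$ is strongly univalent if $\kappa:(a=b)\to(a\approx b)$ is an equivalence for all $K,a,b$.
\end{definition}

This is a proposition. Univalence says that $\Id$ is a fixed point of $\Phi$, and strong univalence says that it is the final one.

\begin{theorem}\label{thm:compare}
The following are logically equivalent.
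\begin{enumerate}
\item $M$ is strongly univalent.
\item $M$ is univalent, and there is a family of maps $(a\approx b)\to(a=b)$ at all sorts.
\item $M$ is univalent, and for some $k$ there is such a family at all sorts of rank at least $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). In the identification $\out\circ\kappa=\Phi(\kappa)\circ\rho$, every map other than $\rho$ is an equivalence. So $\rho$ is one too, and (3) follows.

Assume (3). The value of $\Phi(R)$ in rank $j$ involves $R$ only in ranks above $j$. So the maps in ranks above $j$ give maps
\[(a\approx b)\xrightarrow{\ \out\ }\Phi(\approx)(a,b)\longrightarrow\Phi(\Id)(a,b)\xrightarrow{\ \rho^{-1}\ }(a=b)\]
in rank $j$. After $k$ such steps we have (2).

Assume (2), with $m:{\approx}\to\Id$, and put $m':\equiv\rho^{-1}\circ\Phi(m)\circ\out$. The maps $\Phi(m)$ and $\Phi(m')$ leave $g$ and its idempotence witness unchanged, and the remaining factor of $\Phi(\Id)$ is a proposition. Hence $\Phi(m)=\Phi(m')$, and so $\rho\circ m'=\Phi(m')\circ\out$. Thus $m'$ is a morphism of coalgebras, and $\kappa\circ m'=1$ by finality. It follows that $\sum_b(a\approx b)$ is a retract of $\sum_b(a=b)$. It is therefore contractible, which gives (1).
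\end{proof}

\begin{corollary}\label{cor:finite}
Over a signature of finite height, a structure is strongly univalent if and only if it is univalent.
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:compare}(3), take $k$ so large that there are no sorts of rank at least $k$.
\end{proof}

\section{Equivalence of Structures and the Higher SIP}\label{sec:hsip}

The following notions are those of \cite[Section~7]{HSIP}, unfolded as in Remark~\ref{rem:compare}.

\begin{definition}
A \textbf{split-surjective equivalence} is a morphism $f:M\to N$ with a chosen section $\sigma_K$ of each component $f_K$. An \textbf{equivalence} is a morphism $f$ with an element of
\[\textstyle \prod_K\prod_{y:N(fK)}\sum_{x:M(K)}(f_Kx\asymp y),\]
where the indiscernibilities are taken in $N$. We write $M\twoheadrightarrow N$ and $M\simeq N$ for the respective types.
\end{definition}

\begin{lemma}\label{lem:section}
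For every $f:M\twoheadrightarrow N$ we can construct a morphism $s:N\to M$ with $f\circ s=1$.
\end{lemma}
\begin{proof}
Put $F_k:\equiv\sum_{s:N_{<k}\to M_{<k}}(f_{<k}\circ s=1)$. Fibres commute with homotopy limits, so $\sum_s(f\circ s=1)$ is the homotopy limit of the $F_k$. As $F_0$ is contractible, it suffices to give a section of each map $F_{k+1}\to F_k$.

Let $(s,q):F_k$. For a sort $J$ of $N$ of rank $k$, transport along $q$ gives an equivalence $t_J:N(fsJ)\simeq N(J)$. An extension of $(s,q)$ amounts to a section of each map $t_J\circ f_{sJ}:M(sJ)\to N(J)$. We take $\sigma_{sJ}\circ t_J^{-1}$.
\end{proof}

The next lemma replaces the descent from the top rank.

\begin{lemma}\label{lem:kernel}
Let $f:M\twoheadrightarrow N$, and put $R(a,b):\equiv(f_Ka=f_Kb)$ for $a,b:M(K)$. Then there is a map $R\to\Phi(R)$, and hence a map $R\to{\approx}$.
\end{lemma}
\begin{proof}
Let $K$ have rank $k$, and suppose given $q:f_Ka=f_Kb$. Put $P:\equiv M_{\le k}$, $v:\equiv f_{\le k}$ and $Q:\equiv v^*N$. Then $f$ factors through a morphism $f':M\to Q$ of $\Str(P)$ with the same components above rank $k$. Lemma~\ref{lem:section}, applied in $\Str(P)$, gives $s:Q\to M$ with $f's=1$.

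\emph{Comparing the two pullbacks of $Q$.} The morphisms $vu_a,vu_b:P+[K]\to N_{\le k}$ agree below rank $k$. Their parts of rank $k$ lie in
\[\textstyle \prod_J\big(M(J)+(J=K)\to N(fJ)\big)\;\simeq\;\Big(\prod_JM(J)\to N(fJ)\Big)\times N(fK),\]
where the first projection is restriction along $\iota$. So the pair $(\refl,q)$ gives $w:vu_a=vu_b$ with $\ap_{-\circ\iota}(w)=\refl$.

Any identification $z:v_1=v_2$ of morphisms into $N_{\le k}$ induces an isomorphism $\theta_z:v_1^*N\cong v_2^*N$. When the domain is $P+[K]$, path induction gives $\iota^*\theta_z=\theta_{\ap_{-\circ\iota}(z)}$. Thus $\theta:\equiv\theta_w$ is an isomorphism $u_a^*Q\cong u_b^*Q$ with $\iota^*\theta=1_Q$.

\emph{The morphism $g$.} Let $g$ be the composite
\[\partial_aM\xrightarrow{\ u_a^*f'\ }u_a^*Q\xrightarrow{\ \theta\ }u_b^*Q\xrightarrow{\ u_b^*s\ }\partial_bM.\]
Then $\iota^*g=sf'$, and this is idempotent because $f's=1$.

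\emph{Its components.} From $f's=1$ we also get $(u_b^*f')\circ g=\theta\circ(u_a^*f')$. Let $J$ have rank above $k$, and put $A:\equiv p_aJ$ and $B:\equiv p_b\,gJ$. Taking components at $J$ gives
\[f_B\circ g_J=t\circ f_A,\]
where the equivalence $t:N(fA)\simeq N(fB)$ is a component of $\theta$ followed by a transport. Put $h:\equiv\sigma_A\circ t^{-1}\circ f_B:M(B)\to M(A)$. Then
\[f_B\,g_J\,h=t\,f_A\,\sigma_A\,t^{-1}f_B=f_B,\qquad\qquad f_A\,h\,g_J=t^{-1}f_B\,g_J=f_A.\]
So $h$, used in both places, gives an element of $\Inv_R(g_J)$.
\end{proof}

\begin{theorem}[\textbf{Higher SIP in arbitrary height}]\label{thm:main}
Let $M$ and $N$ be structures for any signature, with $M$ strongly univalent.
\begin{enumerate}
\item The canonical map $(M=N)\to(M\twoheadrightarrow N)$ is an equivalence.
\item If $N$ is univalent, the canonical map $(M=N)\to(M\simeq N)$ is an equivalence.
\item If $N$ is strongly univalent, \textup{(2)} also holds with $\approx$ replacing $\asymp$ in the definition of $M\simeq N$.
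\end{enumerate}
\end{theorem}
\begin{proof}
Let $f:M\twoheadrightarrow N$ and $x:M(K)$. Since $f_K\sigma_Kf_Kx=f_Kx$, Lemma~\ref{lem:kernel} gives $\sigma_Kf_Kx\approx x$. Strong univalence then gives $\sigma_Kf_Kx=x$. So $f$ is an isomorphism.

Conversely, if $f$ is an isomorphism, its type of families of sections is contractible. Hence for every morphism $f:M\to N$, that type is a proposition equivalent to $\isIso(f)$. Therefore $(M\cong N)\to(M\twoheadrightarrow N)$ is an equivalence, and (1) follows from Lemma~\ref{lem:levelwise}.

In (2), the maps $(f_Kx=y)\to(f_Kx\asymp y)$ are equivalences, and hence so is $(M\twoheadrightarrow N)\to(M\simeq N)$. The same argument with $\kappa$ proves (3).
\end{proof}

\section{FOLDS-Signatures and Sharpness}\label{sec:sharp}

From now on we work in the simplicial model, with a classical metatheory. We say that \textbf{the SIP holds at $M$} if $(M=N)\to(M\twoheadrightarrow N)$ is an equivalence for all $N$. By the last proof, this happens exactly when every split-surjective equivalence out of $M$ is an isomorphism.

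\subsection{Diagrams as Structures}

A \textbf{FOLDS-signature} is a small category $\cL$ with a rank function to $\mathbb N$, such that non-identity morphisms lower the rank and each object is the source of finitely many morphisms. We call its objects \emph{kinds}. Let $\yo(c)=\cL(c,-)$, and let $\partial\yo(c)$ be its subfunctor of non-identity morphisms. For a diagram $M$ on $\cL$, the space of \emph{boundaries} of kind $c$ is $\Bd_cM=\hom(\partial\yo(c),M)$. The \emph{faces} of an element of $M_c$ are its images under all morphisms out of $c$, including the identity.

Taking $S_k(M)$ to be the coproduct of the $\Bd_cM$ over the kinds of rank $k$ gives a signature. Its structures correspond to Reedy fibrant diagrams \cite{Shulman,UP}, with $M(c,\beta)$ the fibre of $M_c\to\Bd_cM$ over $\beta$, and its hom-types are the derived mapping spaces. We may therefore work in the $\infty$-category of diagrams of spaces on $\cL$. A morphism is a split-surjective equivalence when each map
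\begin{equation}\label{eq:gap}
M_c\longrightarrow\Bd_cM\times_{\Bd_cN}N_c
\end{equation}
has a section.

\begin{lemma}\label{lem:lift}
Let $A\to B$ be a map of diagrams such that each $A_c\to B_c$ is the inclusion of a union of components. Every commutative square from $A\to B$ to a split-surjective equivalence has a diagonal filler.
\end{lemma}
\begin{proof}
We construct the filler by induction on the rank. Extending it to $c$ is a lifting problem of $A_c\to B_c$ against \eqref{eq:gap}. On the complement of $A_c$, use the section.
\end{proof}

For $a:M(K)$, let $i:M\to\partial_aM$ be the morphism $\bar\iota$, so that $p_ai=1$.

\begin{lemma}\label{lem:retract}
If $K$ has rank $k$, then $\sum_b(a\asymp b)$ is equivalent to the space of retractions $r:\partial_aM\to M$ of $i$ whose components above rank $k$ are equivalences. Every such $r$, including $p_a$, is a split-surjective equivalence.
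\end{lemma}
\begin{proof}
The map $b\mapsto u_b$ is an equivalence from $M(K)$ to the space of retractions of $\iota$. A morphism $r$ extending $u_b$ is uniquely of the form $p_b\circ g$ with $g:\partial_aM\to\partial_bM$. It has the same components as $g$ above rank $k$, and $r\circ i=\iota^*g$. This proves the first claim. The components of $u_b$ are split surjective, which proves the second.
\end{proof}

\subsection{When Univalence Suffices}

An \emph{infinite chain} in $\cL$ is a sequence $c_0\leftarrow c_1\leftarrow c_2\leftarrow\cdots$ of non-identity morphisms. A signature can have infinite height without having an infinite chain.

\begin{theorem}\label{thm:dichotomy}
Let $\cL$ be a FOLDS-signature.
\begin{enumerate}
\item If $\cL$ has no infinite chain, every univalent structure is strongly univalent.
\item If $\cL$ has an infinite chain of epimorphisms, there is a non-invertible split-surjective equivalence between two univalent structures valued in finite sets.
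\end{enumerate}
Hence, if all morphisms of $\cL$ are epimorphisms, the SIP holds at all univalent structures if and only if $\cL$ has no infinite chain.
\end{theorem}
\begin{proof}
(1) Let $M$ be univalent. By Theorem~\ref{thm:compare}, it suffices to construct maps $(a\approx b)\to(a=b)$ for the sorts of each kind $c$. Let $U$ be the set of kinds with a non-identity morphism to $c$. By well-founded induction, we may assume that we have such maps at the kinds in $U$. The complement $V$ of $U$ is closed under taking faces, and contains all kinds of rank at most that of $c$.

Let $g:\partial_aM\to\partial_bM$ underlie an element of $a\approx b$ at a sort of kind $c$. By the inductive hypothesis, its components at kinds in $U$ are equivalences. The same then holds for the endomorphism $e=u_b^*\iota^*g$ of $\partial_bM$.

No element of a kind in $V$ has the joker as a proper face. So on $V$, both $\partial_aM$ and $\partial_bM$ are $M$ with the joker adjoined, and both $g$ and $e$ are $\iota^*g$ extended by the identity on the joker. Hence there is a morphism $h:\partial_aM\to\partial_bM$ that is the identity on $V$ and satisfies $eh=g$. Its components at $U$ are determined, by induction on the rank, by inverting components of $e$. They are equivalences, so $h$ is an isomorphism.

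Now $(u_b^*\iota^*h)^{-1}\circ h$ is an indiscernibility, and univalence gives $a=b$. All choices were made from contractible spaces, so this defines the required family of maps.

(2) Let $(c_j)$ be the chain, and let $C$ be the set of kinds that receive a morphism from some $c_j$. Let $N_c$ be a point for $c\in C$ and empty otherwise. Every space $\hom(Y,N)$ is empty or contractible, so $N$ is univalent by Lemma~\ref{lem:retract}.

Define a diagram $M$ of finite sets by induction on the rank. Let $M(c,\beta)$ be empty if $c\notin C$, and a point if $c\in C$ is not in the chain. At $c_j$, choose an injection $\nu_j:\Bd_{c_j}M\to\{2,3,\dots\}$, and let $M(c_j,\beta)$ have $\nu_j(\beta)$ elements. The unique morphism $M\to N$ is a split-surjective equivalence. By Lemma~\ref{lem:section}, $M_{c_0}$ is nonempty, so it has at least two elements. Thus $M\to N$ is not an isomorphism.

It remains to show that $M$ is univalent. Let $a$ have rank $k$, and put $Y=\partial_aM$, a diagram of sets. Let $r:Y\to M$ have bijective components above rank $k$. By Lemma~\ref{lem:retract}, it suffices to show $r=p_a$.

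The map $\yo(c_j)\to\yo(c_{j+1})$ is injective, because $c_{j+1}\to c_j$ is an epimorphism. Applying Lemma~\ref{lem:lift} to it and to $Y\to M\to N$ shows that $Y_{c_{j+1}}\to Y_{c_j}$ is surjective. If $c_{j+1}$ has rank above $k$ and $\beta\in\Bd_{c_{j+1}}Y$, then
\[\nu_{j+1}(r\beta)=|Y(c_{j+1},\beta)|=\nu_{j+1}(p_a\beta),\]
so $r\beta=p_a\beta$. By surjectivity, $r$ and $p_a$ agree on $Y_{c_j}$ for all large $j$, and hence for all $j$. At the other kinds an element of $M$ is determined by its boundary, so they agree there too, by induction on the rank.
\end{proof}

The globular, semisimplicial and semicubical signatures all fall under (2).

\subsection{An Exact Criterion for Sets}

Let $M$ be a diagram of sets on a FOLDS-signature. A \textbf{congruence} on $M$ is an equivalence relation $\sim$ on each set $M(K)$ with the following property. Whenever $a\sim b$, there is $g:\partial_aM\to\partial_bM$ with $\iota^*g=1$, all of whose components above the rank of $a$ preserve $\sim$ and induce bijections of equivalence classes.

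The next proof resembles the retraction of a Kan complex onto a minimal subcomplex.

\begin{theorem}\label{thm:exact}
The congruences on $M$ are exactly the relations $f_Ka=f_Kb$ arising from split-surjective equivalences $f:M\twoheadrightarrow N$. Hence the SIP holds at $M$ if and only if equality is its only congruence.
\end{theorem}
\begin{proof}
Let $f:M\twoheadrightarrow N$. By Lemma~\ref{lem:section}, $N$ is a retract of $M$, so it is set-valued. If $f_Ka=f_Kb$ in rank $k$, then $f_{\le k}u_a=f_{\le k}u_b$. Let $Z$ be the pullback of $N$ along this morphism. Then $f$ induces split-surjective equivalences $\partial_aM\to Z\leftarrow\partial_bM$, which agree on $M$ and are identities in ranks $\le k$. Lemma~\ref{lem:lift} gives $g:\partial_aM\to\partial_bM$ over $Z$ with $gi=i$, that is, with $\iota^*g=1$. Since $g$ lies over $Z$, its components induce bijections of classes.

Conversely, let $\sim$ be a congruence, and choose a representative of each class. Let $a$ be a non-representative, with representative $b$ and witness $g$. Let $j:M\to\partial_aM$ be the section of $p_a$ that replaces every occurrence of $a$ as a face by the joker, and put $e_a=p_b\,g\,j:M\to M$. This morphism sends $a$ to $b$, and fixes every element that does not have $a$ as a face. All its components induce bijections of classes.

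Well-order the non-representatives so that their ranks do not decrease, and apply the $e_a$ in this order. An element changes at step $a$ only if one of its faces is then $a$. That face becomes a representative of the same rank, which all later steps fix. As there are finitely many faces, each element changes only finitely often. So we can take eventual values at limit stages and at the end, and we obtain a morphism $h:M\to M$.

Fix a sort $K$ of rank $k$. The elements of $M(K)$ share their boundary, so only finitely many steps of rank below $k$ affect them. These steps compose to a map $M(K)\to M(hK)$ that induces a bijection of classes. The steps of rank $k$ then send each element to its representative, and the remaining steps fix it. So $h_K$ has kernel $\sim$, and its image is the set of representatives in $M(hK)$. Let $N\subseteq M$ consist of the elements all of whose faces are representatives. Then $h:M\to N$ is a split-surjective equivalence with kernel $\sim$.
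\end{proof}

A \emph{bisimulation} on a forest of sets is a relation between nodes such that, whenever two nodes are related, each child of either is related to a child of the other. The largest bisimulation is an equivalence relation, called \emph{bisimilarity}. Condition (3) below is Aczel's strong extensionality, in the form appropriate to trees.

\begin{corollary}\label{cor:forests}
For a forest of sets $M$, the following are equivalent.
\begin{enumerate}
\item $M$ is strongly univalent.
\item The SIP holds at $M$.
\item Bisimilar siblings are equal.
\end{enumerate}
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives (1)$\Rightarrow$(2). If siblings $a,b$ are bisimilar, we can choose, rank by rank, a morphism $T_a\to T_b$ sending each node to a bisimilar one. So bisimilarity of siblings is a congruence, and Theorem~\ref{thm:exact} gives (2)$\Rightarrow$(3).

Assume (3). An isomorphism $T_a\cong T_b$ makes $a$ bisimilar to $b$, and each node bisimilar to its image. So $a=b$ and, by induction on the rank, the isomorphism is the identity. Thus $M$ is univalent.

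Let $B$ be the equivalence relation generated by the pairs $(z,gz)$, where $g:T_a\to T_b$ comes from an element of some $a\approx b$, and $z$ is $a$ or a node above it. Here we put $ga=b$, so $B$ relates $a$ and $b$ whenever $a\approx b$ is inhabited. For a generating pair, each child $z'$ of $z$ is related to the child $gz'$ of $gz$. For each child $w$ of $gz$, there is a child $z'$ of $z$ with $gz'\approx w$, and so $z'$ is related to $w$. This matching of children passes along zigzags of generating pairs. Hence $B$ is a bisimulation, and $a\approx b$ implies $a=b$. Theorem~\ref{thm:compare} gives (1).
\end{proof}

\section{Examples: Segal Spaces}\label{sec:segal}

Fix $1\le n\le\omega$. Let $\mathbb D$ be the full subcategory of the product of $n$ copies of $\Delta$ on the sequences $([m_1],[m_2],\dots)$ with $\sum m_j$ finite. The opposite of its subcategory of componentwise injective maps is a FOLDS-signature, with rank $\sum m_j$. A presheaf of spaces $X$ on $\mathbb D$ has an underlying structure, also written $X$. Morphisms of structures need not respect degeneracies.

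We call $X$ \emph{(complete) Segal in direction $j$} if fixing all the other coordinates always gives a (complete) Segal space in the sense of Rezk \cite{Rezk}.

\begin{theorem}\label{thm:segal}
\begin{enumerate}
\item If $X$ is Segal in every direction and complete in at least one, then $X$ is strongly univalent.
\item For a Segal space $X$, univalence, strong univalence and completeness are equivalent.
\end{enumerate}
\end{theorem}

For finite $n$, a complete $n$-fold Segal space is Segal in every direction and complete in the last. So Theorem~\ref{thm:main} applies to all $(\infty,n)$-categories.

We use three standard facts \cite{Rezk,JT}.
\begin{itemize}
\item[(S1)] In a Segal space, every inner horn has a contractible space of fillers.
\item[(S2)] For a complete Segal space $C$, the constant map $C\to C^{\Delta^1}$ is levelwise the inclusion of a union of components. Its image consists of the simplices all of whose vertices are invertible edges of $C$.
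\item[(S3)] Every Segal space $X$ has a map $\eta:X\to C$ to a complete one that is an equivalence on mapping spaces, and for which $\pi_0X_0\to\pi_0C_0$ is surjective.
\end{itemize}

We single out one direction and write kinds as $(m,d)$, where $m$ is the coordinate in that direction. An \emph{edge} is an element of some kind $(1,d)$. For a semisimplicial set $A$, let $A\boxtimes\yo(d)$ be the external product. Maps from it to $Y$ are maps $A\to Y_{\bullet,d}$.

\begin{lemma}\label{lem:edges}
Let $X$ be Segal in the chosen direction, and let $p,r:Y\to X$ be split-surjective equivalences. For an edge $e$ of $Y$, the edge $p(e)$ is invertible if and only if $r(e)$ is.
\end{lemma}
\begin{proof}
Call an edge $e$ of a semisimplicial space \emph{fillable} if every horn $\Lambda^2_0$ with edge $01$ equal to $e$, and every horn $\Lambda^2_2$ with edge $12$ equal to $e$, has a filler. In a Segal space, invertible edges are fillable. Conversely, filling horns whose other edge is an identity gives left and right inverses.

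By Lemma~\ref{lem:lift}, applied to external products, $p_{\bullet,d}$ lifts against every inclusion of semisimplicial sets. If $p(e)$ is fillable, then so is $e$: fill the image of a horn and lift the filler. If $e$ is fillable, then so is $p(e)$: lift a horn to one containing $e$, fill it, and apply $p$. So $p(e)$ is invertible exactly when $e$ is fillable, and the same holds for $r$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\eta:X\to C$ be a map of presheaves on $\mathbb D$, with $X$ Segal and $C$ complete Segal in the chosen direction. Let $p:Y\to X$ be a split-surjective equivalence with a section $i$. Call $t:Y\to C$ \emph{admissible} if $t(e)$ is invertible whenever $p(e)$ is. Then the space of admissible extensions of $\eta$ along $i$ is contractible.
\end{lemma}
\begin{proof}
Let $A\subseteq\hom(Y,C)$ consist of the admissible maps, and let $A'\subseteq\hom(X,C)$ consist of the maps that preserve invertible edges. Both are unions of components, and $\eta\in A'$. It suffices to show that $-\circ i:A\to A'$ and $-\circ p:A'\to A$ are inverse equivalences. Since $pi=1$, we only need a homotopy $tip\simeq t$ that depends continuously on $t\in A$.

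We use the cylinder given by the geometric product of semisimplicial sets (see \cite{Harpaz,Sattler}). Let $Z[m]$ be the semisimplicial set of injective monotone maps into $[1]\times[m]$. Let $\Cyl$ be the colimit-preserving endofunctor of diagrams with $\Cyl\,\yo(m,d)=Z[m]\boxtimes\yo(d)$. Sorting the simplices of $Z[m]$ by their image in $[m]$ gives
\[\textstyle (\Cyl\,Y)_{j,d}\simeq\coprod_l W_{j,l}\times Y_{l,d},\]
where $W_{j,l}$ is the set of injective monotone maps $[j]\to[1]\times[l]$ that project onto $[l]$. In particular, the two ends $Y\sqcup Y\to\Cyl\,Y$ form levelwise a union of components.

Freely adding degeneracies to $Z[m]$ gives $\Delta^1\times\Delta^m$. Hence
\[\hom(\Cyl\,Y,C)\simeq\hom(Y,C^{\Delta^1}),\]
compatibly with the ends, where the exponential is taken in the chosen direction. Indeed, both sides turn colimits in $Y$ into limits, and they agree naturally on representables. The same holds with $X$ in place of $C$.

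The composite $Y\to X\to X^{\Delta^1}$ thus gives a constant homotopy $\Cyl\,Y\to X$ at $p$. By Lemma~\ref{lem:lift}, it lifts to $H:\Cyl\,Y\to Y$ with ends $ip$ and $1_Y$. For $y\in Y_{0,d}$, the edge of $H$ at $y$ is sent by $p$ to a degenerate edge. So every $t\in A$ sends it to an invertible edge. By (S2), the map $A\times Y\to C^{\Delta^1}$ corresponding to $t\mapsto tH$ factors through $C$. Its two ends are therefore homotopic, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:segal}]
(1) We first prove univalence. Choose a direction in which $X$ is complete. By Lemma~\ref{lem:retract}, $\sum_b(a\asymp b)$ is a nonempty union of components of the space of retractions of $i:X\to\partial_aX$. By Lemma~\ref{lem:edges}, its points are admissible with respect to $p_a$. By Lemma~\ref{lem:extend} with $\eta=1$, the admissible retractions form a contractible space. So $X$ is univalent.

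By Theorem~\ref{thm:compare}, it remains to give maps $(a\approx b)\to(a=b)$ in positive ranks. Let $a,b:X(K)$, where $K$ has rank $k\ge1$ and kind $c$. Single out now a direction in which $c=(m,d)$ has $m\ge1$, and put $c^+=(m+1,d)$. Let $\Lambda$ be $\partial\yo(c^+)$ with the inner face $d_1$ in that direction removed:
\[\Lambda=\Lambda^{m+1}_1\boxtimes\yo(d)\;\cup\;\Delta^{m+1}\boxtimes\partial\yo(d).\]
By (S1), restriction from $X_{m+1,-}$ to horns is an equivalence of diagrams in the other coordinates. So it is an equivalence on maps from $\yo(d)$ and on maps from $\partial\yo(d)$. It follows that $X_{c^+}\to\hom(\Lambda,X)$ is an equivalence.

Let $\lambda$ be the restriction to $\Lambda$ of the degenerate element $s_0a$. Since $d_1s_0a=a$, the contractible fibre over $\lambda$ is
\[\textstyle \sum_{x:X(K)}X(c^+,(\lambda,x)),\]
and it contains $(a,s_0a)$. Let $J$ be the sort of $\partial_aX$ of kind $c^+$ whose boundary is $\lambda$ with the joker as the missing face. Any $g:\partial_aX\to\partial_bX$ is the identity in ranks $\le k$, so it fixes $J$ and has a component
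\[g_J:X(c^+,(\lambda,a))\to X(c^+,(\lambda,b)).\]
Contractibility gives $(a,s_0a)=(b,g_Js_0a)$, and hence $a=b$. The construction is continuous in $K,a,b$ and $g$.

(2) By (1) and Theorem~\ref{thm:compare}, it remains to show that a univalent Segal space $X$ is complete. Let $\eta:X\to C$ be as in (S3). The Segal condition gives
\[X_m\simeq C_m\times_{C_0^{m+1}}X_0^{m+1},\]
so the components of $\eta$ in positive ranks are equivalences.

Fix $a\in X_0$, and let $G$ be the space of extensions of $\eta$ along $i:X\to\partial_aX$. By the last display, the space of retractions $r$ of $i$ is $G\times_{C_0}X_0$, where $G\to C_0$ evaluates at the joker. Let $G_0\subseteq G$ consist of the admissible extensions. It contains $\eta p_a$, and is contractible by Lemma~\ref{lem:extend}.

If the components of $r$ in positive ranks are equivalences, then $\eta r\in G_0$ by Lemmas~\ref{lem:retract} and~\ref{lem:edges}. Conversely, if $\eta r\in G_0$, then $\eta r\simeq\eta p_a$. So the components of $\eta r$ in positive ranks are equivalences, and hence so are those of $r$. Lemma~\ref{lem:retract} now gives
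\[\textstyle \sum_b(a\asymp b)\;\simeq\;G_0\times_{C_0}X_0\;\simeq\;\sum_{b:X_0}(\eta a=\eta b).\]
As $X$ is univalent, the fibre of $X_0\to C_0$ over each $\eta a$ is contractible. This map is surjective on components, so it is an equivalence. Then $\eta$ is a levelwise equivalence, and $X$ is complete.
\end{proof}

\section{Conclusion}

The Higher SIP holds in infinite height once indiscernibility is read coinductively. The resulting univalence condition is local, is determined by the signature, and specializes to the condition of \cite{HSIP}, to Rezk completeness, and to strong extensionality.

Some questions are not settled here.
\begin{itemize}
\item We show that strong univalence is necessary only for forests of sets. Theorem~\ref{thm:exact} gives an exact criterion for diagrams of sets, but we have none for general structures.
\item Theorem~\ref{thm:dichotomy} does not cover FOLDS-signatures that have infinite chains but no infinite chain of epimorphisms.
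\item As in \cite{HSIP}, our equivalences come with splittings. We make no claim about morphisms that are merely surjective.
\end{itemize}

\end{document}
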